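\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{conj}[subsection]{Conjecture}

\newcommand{\nc}{\newcommand}
\nc{\on}{\operatorname}
\nc{\BA}{\mathbb A}\nc{\BC}{\mathbb C}\nc{\BN}{\mathbb N}\nc{\BP}{\mathbb P}
\nc{\CA}{\mathcal A}\nc{\CB}{\mathcal B}\nc{\CE}{\mathcal E}\nc{\CT}{\mathcal T}
\nc{\fg}{\mathfrak g}\nc{\fb}{\mathfrak b}\nc{\fn}{\mathfrak n}
\nc{\fk}{\mathfrak k}\nc{\fl}{\mathfrak l}\nc{\fS}{\mathfrak S}
\nc{\fsl}{\mathfrak{sl}}\nc{\fsp}{\mathfrak{sp}}\nc{\fso}{\mathfrak{so}}
\nc{\End}{\on{End}}\nc{\Hom}{\on{Hom}}\nc{\Sym}{\on{Sym}}\nc{\Res}{\on{Res}}
\nc{\Ad}{\on{Ad}}\nc{\tr}{\on{tr}}\nc{\Conf}{\on{Conf}}\nc{\Hor}{\on{Hor}}
\nc{\eps}{\varepsilon}

\begin{document}

\title{Connectedness of Hurwitz spaces of opers}
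\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Hurwitz space of a simple Lie algebra $\fg$ is the moduli space of
horizontal rational curves in the Langlands dual flag variety with prescribed
ramification at $n$ moving points. Modulo the dual group, it is the spectrum
of the Gaudin model. For $\fg=\fsl_2$ it is irreducible by a theorem of Liu
and Osserman. We describe its connected components for any $\fg$. We prove
that for any finite list of ramification types, only finitely many Hurwitz
spaces are disconnected. There are no exceptions if all the ramification types
but two are minuscule. In particular, the nondegenerate rational curves in a
projective space with given degrees of all the associated curves form a
connected family.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{}
This note deals with the connectedness problem for Hurwitz spaces in the
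setting of an arbitrary simple group. Recall that the rational functions
$\BP^1\to\BP^1$ with $n$ moving critical points of given multiplicities form
an irreducible variety, by a theorem of Liu and Osserman~\cite{lo}. Up to a
M\"obius transformation, a rational function is the same thing as a
$PGL_2$-oper with trivial monodromy, so the problem makes sense for any
complex simple Lie algebra $\fg$. Let $\check G$ be the adjoint group of the
Langlands dual Lie algebra. Given a family $X=(\lambda_1,\ldots,\lambda_n)$ of
nonzero dominant weights of $\fg$, we consider the {\em Hurwitz space} $H_X$.
It parametrizes distinct points $z_1,\ldots,z_n\in\BP^1$ along with a
horizontal map from $\BP^1$ to the flag variety of $\check G$, having
ramification $\lambda_i$ at $z_i$ and unramified elsewhere (see~\ref{curves}).
For $\fg=\fsl_N$, the quotient $H_X/\check G$ is the space of linear series on
$\BP^1$ with prescribed ramification at moving points. In other words, it is
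the total space of a family of Schubert problems with osculating flags.

According to~\cite{ffre},~\cite{r2}, the quotient $H_X/\check G$ is the
spectrum of the Gaudin model on
$M_X=(V_{\lambda_1}\otimes\cdots\otimes V_{\lambda_n})^\fg$. It is a ramified
covering of degree $\dim M_X$ of the configuration space. Its monodromy group
is the Galois group of the Bethe ansatz considered in~\cite{r1},~\cite{w}.
The part of the monodromy coming from the real configurations was computed
in~\cite{sp},~\cite{w},~\cite{hkrw}. However, as far as we know, the covering
has been proved connected only in special cases. Besides $\fg=\fsl_2$, these
include the tensor powers of the vector representation of
$\fsl_N$~\cite[Proposition~6.7]{mtv}, and certain cases in type $A$ where the
Galois group contains the alternating group~\cite{lr}.

\subsection{}
Our main goal is to prove connectedness for arbitrary $\fg$ and arbitrary
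ramification types, provided there are enough points. We prove that {\em for
any finite set $\Lambda$ of nonzero dominant weights there is $n_0$ such that
$H_X$ is connected whenever $n\geq n_0$ and all $\lambda_i$ lie in $\Lambda$}
(Theorem~\ref{stable}). This is an analogue of the Conway--Parker theorem for
finite groups~\cite[Appendix]{fv}, except that no lifting invariant appears.
Disconnected spaces do occur for small $n$, and we do not make $n_0$ explicit.
We deduce that in any flag variety the nondegenerate horizontal rational
curves of a given degree form a connected space, apart from finitely many
degrees.

To this end we consider the noncommutative algebra $\CA_X$ generated by the
Gaudin algebras of all the configurations at once. We prove that for any $X$
the connected components of $H_X$ correspond bijectively to the simple
summands of the $\CA_X$-module $M_X$ (Theorem~\ref{components}). We then show
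by Invariant Theory that this module is simple for large $n$.

\subsection{}
For minuscule weights no restriction on $n$ is needed. We prove that {\em
$H_X$ is connected if all $\lambda_i$ but two are minuscule}. The same holds
if $\fg=\fsl_N$ and all $\lambda_i$ but two are multiples of $\omega_1$
(Theorem~\ref{minuscule}). Here two cannot be replaced by three. In
particular, two nondegenerate rational curves in $\BP^{N-1}$ whose associated
curves have the same degrees can be deformed into each other keeping all these
degrees constant.

\subsection{}
One might hope for irreducibility, as in rank one. This fails already for
$\fg=\fsl_4$ and six minuscule weights, see~\ref{a3}. We prove, however, that
$H_X$ is smooth if $\fg$ has type $A$, $B$, $C$ or $G_2$, and all
$V_{\lambda_i}$ but two are standard representations (Theorem~\ref{smooth}).
In these cases connectedness implies irreducibility, and for $\fg=\fsl_2$ we
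recover the theorem of~\cite{lo}. In general we do not determine the
irreducible components, and only state a conjecture.

\section{A spectral approach to Hurwitz spaces for simple groups}

\subsection{Horizontal curves}
\label{curves}
We denote by $\ell$ the rank of $\fg$, by $W$ its Weyl group, and by $Z$ the
center of $U(\fg)$. We fix a Borel subgroup
$\check B=\check T\check N\subset\check G$ and set $\CB=\check G/\check B$.
The weights of $\fg$ are the cocharacters of $\check T$, and the simple
coroots $\check\alpha_j$ of $\fg$ are the simple roots of $\check G$. Let
$\check f_j\in\check\fg$ be the negative Chevalley generators. We include
$p_{-1}=\sum\check f_j$ in a principal triple $(p_{-1},2\rho,p_1)$. We choose
a homogeneous basis $p_1,\ldots,p_\ell$ of the centralizer of $p_1$, with
$p_j$ of degree $d_j-1$ and $2=d_1<d_2\leq\ldots\leq d_\ell$.

A map $\phi:\BP^1\to\CB$ is {\em horizontal} if its local lifts $\hat F$ to
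$\check G$ satisfy
$$\hat F^{-1}\hat F'\in\textstyle\sum_ja_j\check f_j+\check\fb$$
for some functions $a_j$. It is {\em nondegenerate} if no $a_j$ vanishes
identically. Its {\em ramification} at a point $x$ is then the dominant weight
$\lambda$ with $\langle\lambda,\check\alpha_j\rangle=\on{ord}_xa_j$. This
explains the definition of $H_X$, which we view as a reduced variety. All its
maps have degree $2\rho+\sum\lambda_i$. The open subset where all
$z_i\ne\infty$ is denoted $H_X^\circ$. It projects to the space $\Conf_n$ of
$n$ distinct points of $\BA^1$. We agree that the empty space is connected and
irreducible.

Let $u$ be the coordinate on $\BA^1$. By~\cite{ds}, away from the ramification
points $\phi$ has a unique {\em canonical lift} $F$ such that
$$F^{-1}F'=A:=p_{-1}+\textstyle\sum_jq_j(u)p_j.$$
We denote by $\Sigma_X$ the set of all $(z,q_1,\ldots,q_\ell)$ arising from
$H_X^\circ$. The connections $\partial_u+A$ so obtained are exactly the opers
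on $\BP^1$ with trivial monodromy, regular away from $z$, and having a regular
singularity with residue $-\lambda_i-\rho$ at $z_i$, see~\cite[Section~2]{f}.

\subsection{Gaudin algebras}
We allow a family $X$ to be indexed by any finite set, also denoted $X$. We
set $V_X=\bigotimes_{i\in X}V_{\lambda_i}$ and $M_X=V_X^\fg$. We fix a compact
form $\fk\subset\fg$, and a $\fk$-invariant Hermitian product on each
$V_\lambda$. For $w\in\BC^X$ we have a homomorphism
$$\on{ev}_w:\ U(t^{-1}\fg[t^{-1}])\to\End(V_X),\qquad
xt^{-k}\mapsto\textstyle\sum_iw_i^kx^{(i)}.$$
Let $S_1,\ldots,S_\ell\in U(t^{-1}\fg[t^{-1}])^\fg$ be the Feigin--Frenkel
elements, see~\cite[Section~2]{r2}. The element $S_j$ is homogeneous of degree
$-d_j$ in $t$, and the symbols of the $S_j$ freely generate
$\Sym(t^{-1}\fg)^\fg$. We set $S_j(u;z)=\on{ev}_w(S_j)$ with
$w_i=(u-z_i)^{-1}$. The {\em Gaudin algebra} $\CA(z)\subset\End_\fg(V_X)$
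of~\cite{ffre} is generated by these operators for all $u$ and $j$. It is
commutative. We will use the following result of Rybnikov, whose part (c) comes
from~\cite{ffry}.

\begin{thm}[{\cite[3.2--3.4]{r2}}]
\label{bethe}
For a suitable choice of the $S_j$, and any $z\in\Conf_n$:

{\em (a)} $M_X$ is a cyclic $\CA(z)$-module.

{\em (b)} The joint eigenvalues of the $S_j(u;z)$ on $M_X$ are exactly the
collections $(q_j(u))$ such that $(z,q)\in\Sigma_X$.

{\em (c)} If $z$ is real, $\CA(z)$ is generated by Hermitian operators, and
hence has simple spectrum on $M_X$.
\end{thm}

Let $R\subset\BC[\Conf_n]\otimes\End(M_X)$ be the $\BC[\Conf_n]$-algebra
generated by the coefficients of the principal parts of the $S_j(u;z)$. It is
commutative, and it is finite and torsion free over $\BC[\Conf_n]$. Since it
acts faithfully on $\BC[\Conf_n]\otimes M_X$, part (b) identifies $\Sigma_X$
with the set of closed points of $\on{Spec}R$. In particular, $\Sigma_X$ has
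pure dimension $n$.

\begin{lem}
\label{dim}
$H_X$ has pure dimension $n+\dim\fg$, and $\pi_0(H_X)=\pi_0(\Sigma_X)$.
\end{lem}

\begin{proof}
Fix $u_0\in\BA^1$. Over the configurations avoiding $u_0$, the map
$(z,\phi)\mapsto(z,q,F(u_0))$ is a continuous bijection from $H_X^\circ$ to
$\Sigma_X\times\check G$. Its inverse is continuous too. Indeed, near $u_0$
the solution of $F'=FA$ depends continuously on $q$ and $F(u_0)$. Moreover, if
maps $\BP^1\to\CB$ of a fixed degree converge on a disc to a map of the same
degree, they converge everywhere, since a base point of the limit would lower
its degree. Thus $H_X^\circ\to\Sigma_X$ is a principal $\check G$-bundle.
Finally, the action map $PGL_2\times H_X^\circ\to H_X$ is open, and its fibers
are nonempty Zariski open subsets of $PGL_2$.
\end{proof}

\subsection{Examples}
The following three examples show what can be expected.

\subsubsection{$A_1$}
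For $\fg=\fsl_2$, a point of $H_X$ is a rational function with critical points
$z_i$ of multiplicities $\lambda_i\in\BN$. This is the space $MR$
of~\cite[Proposition~1.1]{lo}.

\subsubsection{Three points}
For $n=3$ the group $PGL_2$ acts simply transitively on the configurations in
$\BP^1$. By Theorem~\ref{bethe}, $H_X$ has $\dim M_X$ connected components.
For instance, there are two for $\fg=\fsl_3$ and $X=(\rho,\rho,\rho)$.

\subsubsection{$A_3$}
\label{a3}
We take $\fg=\fsl_4=\fso_6$, $n=6$, and all $\lambda_i=\omega_2$. Then
$\Sigma_X$ has degree $16$ over $\Conf_6$: the invariants are the 15 pairings
and the determinant. It contains the locus of $PSp_4$-opers (the self-dual
spaces of~\cite{lmv}). This locus is the analogous spectrum for $\fso_5$ and
six spin representations. So it has pure dimension $6$ and degree $14$. Thus
$H_X$ is reducible. It is connected by Theorem~\ref{minuscule} below.

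\subsection{Components of $H_X$}
We denote by $\CA_X\subset\End_\fg(V_X)$ the algebra generated by all
$\CA(z)$, $z\in\Conf_n$. Since $\on{ev}_w(S_j)$ is polynomial in $w$, this
algebra is also generated by $\on{ev}_w(S_j)$ for all $w\in\BC^X$, and also by
the $\CA(z)$ with real $z$. For $I\subset X$ we denote by $\Delta_I$ the
diagonal action of $U(\fg)$ on the factors in $I$. We write $\Omega_{ij}$ for
the Casimir tensor acting on the factors $i,j$.

\begin{lem}
\label{contents}
{\em (a)} $\CA_I\otimes1\subset\CA_X$ and $\Delta_I(Z)\subset\CA_X$ for any
$I\subset X$.

{\em (b)} Any symmetric invariant tensor in $\fg^{\otimes d}$, acting on $d$
distinct factors, lies in $\CA_X$. In particular, $\Omega_{ij}\in\CA_X$.

{\em (c)} $M_X$ has an orthonormal basis of vectors $\chi$ such that the
orthogonal projector $p_\chi:V_X\to\BC\chi$ lies in $\CA_X$.
\end{lem}

\begin{proof}
(a) For the first claim, take $w$ supported on $I$. If $w$ is the indicator
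function of $I$, then $\on{ev}_w(S_j)=\Delta_I(S_j|_{t=1})$. The elements
$S_j|_{t=1}$ generate $Z$, as one sees on the symbols.

(b) The given tensor is the symbol of a polynomial $S$ in the $S_j$,
homogeneous of degree $-d$ in $t$. Monomials of length less than $d$ do not
contribute to the coefficient of $w_{i_1}\cdots w_{i_d}$ in $\on{ev}_w(S)$.
So this coefficient is a nonzero multiple of the required operator.

(c) Take an eigenbasis of $\CA(z)$ for a real $z$. The projector $V_X\to M_X$
lies in $\Delta_X(Z)$, so the claim follows from Theorem~\ref{bethe}(c).
\end{proof}

\begin{thm}
\label{components}
$\End_{\CA_X}(M_X)$ is isomorphic to the algebra of locally constant functions
on $H_X$. Thus $M_X$ is a direct sum of pairwise nonisomorphic simple
$\CA_X$-modules, one for each connected component of $H_X$.
\end{thm}

\begin{proof}
By Theorem~\ref{bethe}(c), $\CA_X$ is stable under Hermitian conjugation. So
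$M_X$ is semisimple, and $\End_{\CA_X}(M_X)$ is spanned by its idempotents. In
view of Lemma~\ref{dim}, it suffices to show that these are exactly the
idempotents of $R$.

Let $e=e(z)$ be an idempotent of $R$. We show that it is constant, in the
spirit of Kato's proof of the Motzkin--Taussky
theorem~\cite[Chapter~II, \S2]{k}. The matrix entries of $e$ are rational
functions with poles only on the hyperplanes $z_i=z_j$. For real $z$ the
idempotent $e(z)$ comes from $\CA(z)$. Hence it is a normal operator, that is,
an orthogonal projector. So the entries of $e$ are bounded on the real
configurations. A pole along $z_i=z_j$ would make them unbounded near a general
real point of this hyperplane. Therefore they are bounded polynomials, and $e$
is constant. It commutes with every $\CA(z)$, hence with $\CA_X$.

Conversely, let $e\in\End_{\CA_X}(M_X)$ be an idempotent. The supports of the
$R$-modules $\BC[\Conf_n]\otimes eM_X$ and $\BC[\Conf_n]\otimes(1-e)M_X$ are
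closed and cover $\Sigma_X$. They are disjoint. Otherwise, for some $z$, the
sum of two copies of one character of $\CA(z)$ would be a quotient of $M_X$,
contrary to Theorem~\ref{bethe}(a). The idempotent of $R$ defined by the first
support is then equal to $e$.
\end{proof}

\section{Stabilization}

\subsection{Invariant tensors}
We fix an invariant Euclidean product on $\fk$ and an orthonormal basis
$\{x_a\}$. We call a graded unital subalgebra $\CT$ of the real tensor algebra
$T(\fk)$ {\em closed} if it contains $\sum x_a\otimes x_a$ and is stable under
permutations and contractions of the factors. The orthogonal case of
Schrijver's theorem~\cite{s} states that a closed subalgebra consists of all
the invariants of its pointwise stabilizer in $O(\fk)$.

\begin{lem}
\label{fft}
If a closed subalgebra $\CT$ contains $\sum[x_a,x_b]\otimes x_a\otimes x_b$
and all the symmetric $\fk$-invariant tensors, then it contains $T(\fk)^\fk$.
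\end{lem}

\begin{proof}
An element of the stabilizer of $\CT$ is an automorphism of $\fk$ preserving
all the invariant polynomials. After composing with an inner automorphism, it
preserves a Cartan subalgebra and a Weyl chamber. The invariant polynomials
separate the points of the chamber. So it is trivial on the Cartan subalgebra,
and hence it is inner.
\end{proof}

\subsection{Auxiliary points}
We fix a nonempty family $Y$ and a unit vector $\chi\in M_Y$ with
$p_\chi\in\CA_Y$. We denote by $rY$ the disjoint union of $r$ copies of $Y$.
In general $\CA_X$ is smaller than $\End_\fg(V_X)$, but the difference
disappears in the presence of many copies of $\chi$.

\begin{prop}
\label{auxiliary}
For any family $X$ and all large $r$ we have
$$\End_\fg(V_X)\otimes p_\chi^{\otimes r}\subset\CA_{X\sqcup rY}.$$
\end{prop}

\begin{proof}
Let $\CE_X$ be the set of $b\in\End(V_X)$ such that
$b\otimes p_\chi^{\otimes r}\in\CA_{X\sqcup rY}$ for some $r$. The same then
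holds for all larger $r$. So $\CE_X$ is an algebra containing $\CA_X$. It is
compatible with relabeling of the factors, and
$\CE_X\otimes1\subset\CE_{X\sqcup X'}$. Since $V_X$ is finite dimensional, it
suffices to prove $\CE_X\supset\End_\fg(V_X)$.

We choose a weight $\lambda$ occurring in $Y$ and set $V=V_\lambda$. First we
claim that the partial trace $\tr_V$ maps $\CE_{X\sqcup\{\lambda\}}$ to
$\CE_X$. Indeed, view the extra factor $V$ as a factor of one more copy of
$V_Y$. By Schur's lemma, $p_\chi\,c\,p_\chi=\frac{\tr c}{\dim V}\,p_\chi$ for
$c\in\End(V)$. Hence for $b\in\End(V_X\otimes V)$ we have
$$p_\chi\,b\,p_\chi=(\dim V)^{-1}\tr_V(b)\otimes p_\chi
\quad\text{in }\End(V_X\otimes V_Y),$$
and the claim follows.

For $c\in\fk^{\otimes d}$ let $c^V$ be its image in $\End(V^{\otimes d})$. Let
$\CT^d$ be the set of $c$ such that $c^V\in\CE_{(\lambda,\ldots,\lambda)}$.
Then $\CT=\bigoplus\CT^d$ is a subalgebra of $T(\fk)$ stable under
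permutations. Since $\lambda\ne0$, we have $\tr_V(x_ax_b)=\kappa\delta_{ab}$
with $\kappa\neq0$. So the trace of $\Omega_{ij}c^V$ over the factors $i,j$ is,
up to a nonzero scalar, the image of the contraction of $c$ in these factors.
Hence $\CT$ is stable under contractions. It contains the symmetric invariant
tensors by Lemma~\ref{contents}(b). It contains
$\sum[x_a,x_b]\otimes x_a\otimes x_b$, which acts as a multiple of
$[\Omega_{12},\Omega_{13}]$. By Lemma~\ref{fft}, $\CT\supset T(\fk)^\fk$.

Now $T(\fg)^{\otimes X}\to\End(V_X)$ is a surjection of semisimple
$\fg$-modules. So $\End_\fg(V_X)$ is spanned by the operators
$$\sum c_{a_1\ldots a_d}\,x_{a_1}^{(i_1)}\cdots x_{a_d}^{(i_d)},\qquad
c\in(\fk^{\otimes d})^\fk,$$
where $i_1,\ldots,i_d\in X$ need not be distinct. Add $d$ new factors $V$,
labeled $1',\ldots,d'$, and let $c^V$ act on them. Up to a nonzero scalar, the
above operator is the trace of $\Omega_{i_11'}\cdots\Omega_{i_dd'}\,c^V$ over
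the new factors. Hence it lies in $\CE_X$.
\end{proof}

\subsection{Product vectors}
We fix a finite set $\Lambda$ of nonzero dominant weights, and consider only
the families with weights in $\Lambda$. Such a family has a {\em type} in
$\BN^\Lambda$ recording the multiplicities of the weights. We call a partition
of $X$ {\em $k$-admissible} if each block $I$ satisfies $|I|\leq k$ and
$M_I\ne0$.

\begin{lem}
\label{blocks}
There are integers $k\leq K$, depending only on $\fg$ and $\Lambda$, such that
for any $X$:

{\em (a)} $M_X$ is the sum of the subspaces $\bigotimes_{I\in\pi}M_I$ over the
$k$-admissible partitions $\pi$.

{\em (b)} Any two $k$-admissible partitions of $X$ are joined by a chain of
such partitions, in which consecutive terms have the same blocks outside a
subset of at most $K$ elements.
\end{lem}

\begin{proof}
(a) Let $U=\bigoplus_{\lambda\in\Lambda}V_\lambda$. By Hilbert's finiteness
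theorem and Weyl's polarization theorem, $\Sym(U\otimes\BC^X)^\fg$ is generated
in degrees at most $k$, with $k$ independent of $X$. We may take the generators
homogeneous in each summand $V_\lambda\otimes e_i$. The space $M_X$ is the
component of degree $1$ in each $V_{\lambda_i}\otimes e_i$ and of degree $0$ in
the other summands. So it is spanned by products of the required form.

(b) The possible blocks have finitely many types $\tau$. The kernel of the
homomorphism $\BC[x_\tau]\to\BC[y_\lambda]$, $x_\tau\mapsto y^\tau$, is
generated by finitely many differences of monomials. Hence any two multisets
of types with the same sum are joined by substitutions from a fixed finite
list. Each substitution is realized by repartitioning a bounded number of
blocks. It remains to join two partitions with the same multiset of types.
They differ by a product of weight preserving transpositions of $X$, and a
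transposition affects at most two blocks.
\end{proof}

\begin{thm}
\label{stable}
For any simple Lie algebra $\fg$ and any finite set $\Lambda$ of nonzero
dominant weights there is $n_0$ such that $H_X$ is connected for all
$X\in\Lambda^n$, $n\geq n_0$.
\end{thm}

\begin{proof}
Take $k,K$ from Lemma~\ref{blocks}. For each type of a nonempty family with at
most $k$ elements we fix a family $Y$ of this type, and a basis of $M_Y$ as in
Lemma~\ref{contents}(c). We call these basis vectors {\em elementary}. Let $s$
be their total number. We choose $r$ so that Proposition~\ref{auxiliary} holds
for every elementary $\chi$ and every family of at most $K$ elements. We set
$n_0=K+krs$.

A {\em product vector} in $M_X$ is a tensor product of copies of elementary
vectors over the blocks of a $k$-admissible partition. By
Lemma~\ref{blocks}(a) the product vectors span $M_X$. Let
$e\in\End_{\CA_X}(M_X)$. For a product vector $\psi$, the projector $p_\psi$ is
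a product of elementary projectors and lies in $\CA_X$. Hence
$e\psi=c(\psi)\psi$ for a scalar $c(\psi)$.

Suppose that two product vectors $\psi,\psi'$ have the same blocks and the same
factors outside a subset $J$ with $|J|\leq K$. Their parts $\psi_J,\psi'_J$ are
nonzero invariant vectors, so $b\psi_J=\psi'_J$ for some $b\in\End_\fg(V_J)$.
There are at least $rs$ blocks outside $J$. So some $r$ of them carry the same
elementary vector $\chi$. By Proposition~\ref{auxiliary}, the operator
$b\otimes p_\chi^{\otimes r}\otimes1$ lies in $\CA_X$. It sends $\psi$ to
$\psi'$, whence $c(\psi)=c(\psi')$.

Any two product vectors are joined by such steps: we first change the partition
by Lemma~\ref{blocks}(b), and then change the factors one at a time. Thus $e$
is a scalar, and we conclude by Theorem~\ref{components}.
\end{proof}

Let $\Hor^\beta$ be the space of all the nondegenerate horizontal maps
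$\BP^1\to\CB$ of degree $\beta$.

\begin{cor}
\label{degree}
$\Hor^\beta$ is connected for all but finitely many $\beta$.
\end{cor}

\begin{proof}
We may assume $\beta=2\rho+\sum r_j\omega_j$ with $r_j\geq0$. The space of all
the maps of degree $\beta$ is smooth of dimension
$\sum_{\check\alpha>0}(\langle\beta,\check\alpha\rangle+1)$. Let $Q$ be the
quotient of $T\CB$ by the horizontal subbundle. A map $\phi$ is horizontal if
its differential vanishes in $H^0(\phi^*Q\otimes K_{\BP^1})$. The bundle
$\phi^*Q\otimes K_{\BP^1}$ is filtered by line bundles of degrees
$\langle\beta,\check\alpha\rangle-2\geq0$, one for each nonsimple
$\check\alpha>0$. So these spaces of sections form a vector bundle of rank
$\sum(\langle\beta,\check\alpha\rangle-1)$, summed over the nonsimple
$\check\alpha>0$. Subtracting, we see that every irreducible component of
$\Hor^\beta$ has dimension at least $\dim\fg+\sum r_j$.

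On the other hand, $\Hor^\beta$ is the union of the images of finitely many
$H_X$ with $\sum\lambda_i=\sum r_j\omega_j$. By Lemma~\ref{dim}, they all have
smaller dimension, except when $X$ consists of fundamental weights. The image
of the latter $H_X$ is therefore dense. It remains to apply
Theorem~\ref{stable} to $\Lambda=\{\omega_1,\ldots,\omega_\ell\}$.
\end{proof}

\section{Minuscule weights}

\subsection{Exchanges}
In this section we write $X=(\mu,\lambda_1,\ldots,\lambda_m,-w_0\nu)$, so that
$$M_X=\Hom_\fg(V_\nu,\,V_\mu\otimes V_{\lambda_1}\otimes\cdots\otimes
V_{\lambda_m}).$$
The factor $V_\mu$ has label $0$. Until Theorem~\ref{minuscule} we assume that
$\lambda_1,\ldots,\lambda_m$ are minuscule. Recall that for dominant
$\kappa,\kappa'$ the multiplicity of $V_{\kappa'}$ in
$V_\kappa\otimes V_{\lambda_i}$ is $1$ if $\kappa'-\kappa\in W\lambda_i$, and
$0$ otherwise.

We consider the collections $(a_1,\ldots,a_m)$ with $a_i\in W\lambda_i$. An
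{\em exchange} replaces a pair $(a_i,a_j)$ by $(a_i+\alpha,a_j-\alpha)$, where
$\alpha$ is a root with $\langle a_i,\check\alpha\rangle=-1$ and
$\langle a_j,\check\alpha\rangle=1$. In type $A$ the next lemma is Ryser's
interchange theorem~\cite{ry}.

\begin{lem}
\label{exchange}
Any two collections $(a_i)$, $(b_i)$ with the same sum are joined by
exchanges.
\end{lem}

\begin{proof}
Suppose $a_i\ne b_i$. It suffices to increase $\sum_l(a_l,b_l)$ by an exchange
in one of the two collections. Take a closed Weyl chamber containing
$b_i+\eps a_i$ for all small $\eps\geq0$. It does not contain $a_i$, since
$a_i$ is conjugate to $b_i$. So there is a root $\alpha$, positive for this
chamber, with $\langle a_i,\check\alpha\rangle=-1$. Then
$\langle b_i,\check\alpha\rangle=1$. As the sums agree,
$\langle a_j,\check\alpha\rangle>\langle b_j,\check\alpha\rangle$ for some $j$.
If $\langle a_j,\check\alpha\rangle=1$, we pass to $(a_i+\alpha,a_j-\alpha)$.
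Otherwise $\langle a_j,\check\alpha\rangle=0$ and
$\langle b_j,\check\alpha\rangle=-1$, and we pass to $(b_i-\alpha,b_j+\alpha)$.
\end{proof}

\subsection{Four points}
We first take $m=2$. The triangular form of the Casimir operator used below is
familiar from the equation of~\cite{abrr} for the fusion matrix.

\begin{prop}
\label{four}
If $m=2$, any $e\in\End(M_X)$ commuting with $\Delta_{01}(Z)$ and
$\Delta_{02}(Z)$ is a scalar.
\end{prop}

\begin{proof}
We construct a basis in which the two algebras are triangular in opposite
directions. We may assume $M_X\ne0$. Set $\gamma=\nu-\mu$,
$U=V_{\lambda_1}\otimes V_{\lambda_2}$, and
$P=\{a\in W\lambda_1:\gamma-a\in W\lambda_2\}$. Let $\fl$ be the semisimple
subalgebra whose roots are the roots orthogonal to $\gamma$. If $a$ and
$a-\alpha$ lie in $P$, a comparison of lengths gives
$\langle a,\check\alpha\rangle=1=-\langle\gamma-a,\check\alpha\rangle$, so
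$\alpha$ is a root of $\fl$. By Lemma~\ref{exchange}, $P$ is connected by such
steps. Hence it is a single orbit of the Weyl group of $\fl$.

It follows that $U_1=\bigoplus_{a\in P}V_{\lambda_1}[a]$ and
$U_2=\bigoplus_{a\in P}V_{\lambda_2}[\gamma-a]$ are irreducible $\fl$-modules
dual to each other. This identifies the weight space $U[\gamma]$ with the
diagonal matrices in $\End(U_1)$. Let $E_a$, $a\in P$, be the diagonal matrix
units. We normalize the root vectors by $(e_\alpha,f_\alpha)=1$ for the Killing
form. Then
\begin{equation}
\label{positive}
-(f_\alpha\otimes e_\alpha)E_a=\tfrac12(\alpha,\alpha)E_{a-\alpha},
\end{equation}
where $E_{a-\alpha}=0$ if $a-\alpha\notin P$.

We view $M_X$ as the space of singular vectors $v_\mu\otimes x+\ldots$ of weight
$\nu$ in $V_\mu\otimes U$. By~\cite{prv}, the leading coefficient identifies it
with
$$\{x\in U[\gamma]:\ e_{\alpha_j}^{\mu_j+1}x=0\ \text{ for all }j\},
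\qquad\mu_j=\langle\mu,\check\alpha_j\rangle.$$
The $\check\alpha_j$-weight of $e_{\alpha_j}^{\mu_j+1}x$ is $\mu_j+\nu_j+2$,
while such weights in $U$ are at most $2$. So the $j$-th condition is void
unless $j$ lies in $J=\{j:\mu_j=\nu_j=0\}$. For $j\in J$ it says that the
diagonal matrix $x$ commutes with $e_{\alpha_j}\in\fl$. This means that its
entries are invariant under the reflection $s_j$. Hence $M_X$ has the basis
$E_O=\sum_{a\in O}E_a$, where $O$ runs through the orbits of
$W_J=\langle s_j\rangle_{j\in J}$ in $P$.

Let $h(a)$ be the sum of the coefficients of the simple roots $\alpha_j$,
$j\notin J$, in $a$. It is constant on the orbits. Suppose that $a,a'\in P$,
that $a-a'$ is a sum of positive roots, and that $h(a)=h(a')$. Then $a$ and
$a'$ lie in the same orbit. Indeed, for the root system of $J$ they are
minuscule or trivial weights, congruent modulo its root lattice.

Write an element of $\Delta_{01}(Z)$ in the Poincar\'e--Birkhoff--Witt order in
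the factor $0$, with $U(\fn_-)$ on the left and $U(\fn_+)$ on the right. The
terms involving $\fn_-$ in this factor do not contribute to the leading
coefficient. On a singular vector, the action of $U(\fn_+)$ on $V_\mu$ agrees,
via the antipode, with its action on $U$. So $\Delta_{01}(Z)$ acts on $x$ by
operators of weight zero that do not lower the weight in $V_{\lambda_2}$.
Therefore
$$\Delta_{01}(Z)E_O\subset\BC E_O+\sum_{h(O')<h(O)}\BC E_{O'}.$$
In the same way, this holds for $\Delta_{02}(Z)$ with $h(O')>h(O)$.

By the multiplicity one property, each of the two algebras is diagonalizable
on $M_X$ with simple spectrum. So $e$ belongs to the images of both. Hence $e$
is diagonal in the basis $E_O$. Finally, the above computation shows that
$\Omega_{01}$ acts on $x$ as a diagonal operator in the basis $E_a$, minus
$\sum_{\alpha>0}f_\alpha\otimes e_\alpha$. By~\eqref{positive}, its matrix
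entry from $O$ to $O'\ne O$ is positive as soon as $a-\alpha\in O'$ for some
$a\in O$ and $\alpha>0$. For such $O,O'$ the eigenvalues of $e$ coincide. Since
$P$ is connected, $e$ is a scalar.
\end{proof}

\subsection{Folded paths}
For a weight $x$ let $x^+$ be its dominant conjugate. If
$y-x\in W\lambda_i$, no root hyperplane strictly separates $x$ from $y$. So
they lie in a common closed chamber, and $y^+-x^+\in W\lambda_i$.

Take a permutation $\sigma\in\fS_m$ and a collection $a=(a_i)$ with sum
$\nu-\mu$. We obtain a path of dominant weights from $\mu$ to $\nu$:
$$\kappa_s=(\mu+a_{\sigma(1)}+\ldots+a_{\sigma(s)})^+,\qquad
\kappa_s-\kappa_{s-1}\in W\lambda_{\sigma(s)}.$$
Set $I_s=\{0,\sigma(1),\ldots,\sigma(s)\}$. The subspace of $M_X$ where each
$\Delta_{I_s}(Z)$ acts by the central character of $V_{\kappa_s}$ is a line.
We denote it $L(\sigma,a)$. For a fixed $\sigma$ these lines span $M_X$.

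\begin{prop}
\label{paths}
Any $e\in\End(M_X)$ commuting with $\Delta_I(Z)$ for all
$I\subset\{0,\ldots,m\}$ is a scalar.
\end{prop}

\begin{proof}
The operator $e$ acts on $L(\sigma,a)$ by a scalar $c(\sigma,a)$. Fix $0<s<m$,
and let $i=\sigma(s)$, $j=\sigma(s+1)$. If we prescribe all the central
characters except the $s$-th one, we get an $e$-stable subspace isomorphic to
$$\Hom_\fg(V_{\kappa_{s+1}},\,V_{\kappa_{s-1}}\otimes V_{\lambda_i}\otimes
V_{\lambda_j}).$$
The centers attached to $I_{s-1}\cup\{i\}$ and $I_{s-1}\cup\{j\}$ act on it as
in Proposition~\ref{four}. So $e$ is a scalar on this subspace.

It follows that $c(\sigma,a)$ does not change when we transpose $i$ and $j$ in
$\sigma$. Hence it does not depend on $\sigma$. It also follows that it does
not change under an exchange of $(a_i,a_j)$. Any two indices are adjacent for
some $\sigma$, so $c$ is constant by Lemma~\ref{exchange}.
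\end{proof}

\begin{thm}
\label{minuscule}
$H_X$ is connected in each of the following cases:

{\em (a)} all the weights of $X$ but at most two are minuscule;

{\em (b)} $\fg=\fsl_N$, and all the weights of $X$ but at most two are
multiples of $\omega_1$.
\end{thm}

\begin{proof}
Part (a) follows from Proposition~\ref{paths}, Lemma~\ref{contents}(a) and
Theorem~\ref{components}.

In (b) let $\lambda_i=k_i\omega_1$, and assume $M_X\ne0$. We represent
$\mu,\nu$ by partitions with $|\nu|=|\mu|+\sum k_i$. By Schur--Weyl duality,
$$M_X=\Hom_{\fS_{|\mu|}\times\fS_{k_1}\times\cdots\times\fS_{k_m}}
([\mu]\boxtimes1\boxtimes\cdots\boxtimes1,\,[\nu]),$$
where $[\mu],[\nu]$ are the Specht modules. Here $\Delta_I(Z)$ acts as the
center of the group algebra of the symmetric group on the union of the blocks
labeled by $I$. Tensoring with the sign character preserves these centers. It
identifies $M_X$ with the analogous space for $\fsl_{N'}$, $N'>|\nu|$, the
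transposed partitions $\mu^t,\nu^t$, and the minuscule weights $\omega_{k_i}$.
So the conclusion of Proposition~\ref{paths} holds for $M_X$ too.
\end{proof}

\begin{cor}
The linearly nondegenerate maps $\BP^1\to\BP^{N-1}$ whose $N-1$ associated
curves have given degrees form a connected space.
\end{cor}

\begin{proof}
Passing to the osculating flags identifies this space with some $\Hor^\beta$
for $\fg=\fsl_N$. All the fundamental weights are minuscule. So the dense
subset found in the proof of Corollary~\ref{degree} is connected.
\end{proof}

\section{Smoothness}

\subsection{Tangent vectors}
A tangent vector at $(z,\phi)\in H_X^\circ$ gives a deformation
$(z+\eps\,\delta z,\phi_\eps)$ over $\BC[\eps]/(\eps^2)$, with ramification
$\lambda_i$ along $z_i+\eps\,\delta z_i$. Its canonical lift has the form
$(1+\eps\xi)F$, where $\xi$ is a rational $\check\fg$-valued function, and
$$\xi'=\Ad_F(\delta A),\qquad\delta A=\textstyle\sum_j\delta q_j\,p_j.$$
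Passing to the coordinate $1/u$ multiplies the canonical lift on the right by a
function independent of $\phi$. So $\xi$ and the differentials
$\delta q_j\,du^{d_j}$ are regular away from the $z_i$, including at $\infty$.
We set $\delta c_i=\Res_{z_i}\delta q_1$. The next statement holds for any
$\fg$ and $X$. It extends to all the Zariski tangent spaces the Lagrangian
property of the Gaudin spectrum, cf.~\cite{mtv2}.

\begin{prop}
\label{isotropic}
The pairs $(\delta z,\delta c)$ coming from $T_{(z,\phi)}H_X$ form an isotropic
subspace of $\BC^{2n}$ for the standard symplectic form.
\end{prop}

\begin{proof}
We normalize the invariant form on $\check\fg$ by $(p_{-1},p_1)=1$. We take two
tangent vectors, mark the second one by a tilde, and compute the residue of
$(\xi,\tilde\xi')$ at $z_i$. Let $t=u-z_i$.

Suppose first that neither deformation moves $z_i$. Since $\check G$ is
adjoint, $\phi_\eps$ has a lift $\hat F_\eps=(1+\eps\hat\xi)\hat F$, regular at
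$t=0$, with $a_j=t^{\langle\lambda_i,\check\alpha_j\rangle}$. Then
$\hat\xi'\in\Ad_F\check\fb$. The canonical lift is obtained from
$\hat F_\eps t^{-\lambda_i}$ by right multiplication by an $\check N$-valued
function. Hence $\xi-\hat\xi\in\Ad_F\check\fn$. The same holds for the second
vector. As $\check\fn\perp\check\fb$, we get
$$\Res(\xi,\tilde\xi')=\Res(\hat\xi,\tilde\xi')=-\Res(\hat\xi',\tilde\xi)
=-\Res(\hat\xi',\hat{\tilde\xi})=0.$$

In general we apply this local computation to $\phi_\eps(u+\eps\,\delta z_i)$.
This replaces $\xi$ by $\xi+\delta z_i\Theta$, where $\Theta=\Ad_F(A)$. We have
$(\Theta,\xi')=\delta q_1$ and $(\Theta,\Theta')=q_1'$. Therefore
$$\Res_{z_i}(\xi,\tilde\xi')=
\tilde\delta z_i\,\delta c_i-\delta z_i\,\tilde\delta c_i.$$
The sum of these residues over $i$ is zero.
\end{proof}

\subsection{Standard representations}
Now let $\fg$ be $\fsl_N$, $\fsp_{2r}$, $\fso_{2r+1}$ ($r\geq2$), or of type
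$G_2$. We call a weight {\em standard} if it is the highest weight of the
vector representation or its dual; for $G_2$ we mean the $7$-dimensional
representation. For $\fsl_2$ we call every weight standard.

Let $\BC^N$ be the vector representation of $\check\fg$, and $v$ its highest
vector. The coordinates of $Fv$ are the solutions of a monic differential
operator $L$ of order $N$. Its coefficient of $\partial^{N-d}$ is a
differential polynomial of weight $d$ in the $q_j$, where $q_j$ has weight
$d_j$. For $d=d_j$ it contains $q_j$ with a nonzero coefficient~\cite{ds}. Up
to a common shift, the exponents of $L$ at $z_i$ are the eigenvalues of
$-\lambda_i-\rho$ on $\BC^N$.

\begin{lem}
\label{poles}
Suppose $\delta z=0$, and let $j$ be the least index with $\delta q_j\neq0$.
Then $\delta q_j$ has a pole of order less than $d_j$ at each $z_i$. If $j>1$
and $\lambda_i$ is standard, then $\delta q_j$ is regular at $z_i$.
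\end{lem}

\begin{proof}
Set $d=d_j$, $t=u-z_i$, $\theta=t\partial_t$. The operator $\delta L$ has order
$N-d$, and its leading coefficient is a nonzero multiple of $\delta q_j$. The
regular lift $\hat F_\eps$ shows that for each exponent $m$ the operator
$L+\eps\,\delta L$ has a solution equal to $t^m$ times an invertible power
series. So it has a regular singularity with undeformed indicial polynomial,
and
$$\delta L=t^{-N}\sum_{l\geq k}t^lQ_l(\theta),\qquad
k\geq1,\quad Q_k\ne0,\quad\deg Q_l\leq N-d.$$
Thus $\delta q_j$ has a pole of order at most $d-k$, which proves the first
claim.

Suppose that $m$ and $m+k$ are both exponents. Take a solution
$y+\eps\,\delta y$ with $y=t^m+\ldots$ and $\delta y\in t^m\BC[[t]]$. Then
$$L(\delta y)=-\delta L(y)=-Q_k(m)\,t^{m+k-N}+\ldots$$
Subtracting solutions of $L$ from $\delta y$, we may assume that $\delta y$ is
zero or its order is not an exponent. Then $L(\delta y)$ cannot have order
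$m+k-N$. Hence $Q_k(m)=0$. So there are at most $N-d$ pairs of exponents with
difference $k$.

Now let $j>1$ and let $\lambda_i$ be standard. Up to a shift and a sign, the
exponents are as follows:
$$
\begin{array}{lll}
\text{type }A:&0,1,\ldots,N-2,\ N&\quad(d\geq3);\\
\text{types }B,C:&0,\ 2,3,\ldots,N-1,\ N+1&\quad(d\geq4);\\
\text{type }G_2:&0,1,3,4,5,7,8&\quad(d=6).
\end{array}
$$
In the first two lines, a difference $k$ with $2\leq k<N$ occurs at least $N-k$
times. The difference $1$ occurs $N-2$ and $N-3$ times respectively. In the
last line each difference $k\leq5$ occurs at least twice. So every difference
$k<d$ occurs more than $N-d$ times. We conclude that $k\geq d$.
\end{proof}

\begin{thm}
\label{smooth}
If all the weights of $X$ but at most two are standard, then $H_X$ is smooth.
\end{thm}

\begin{proof}
Using $PGL_2$, it suffices to consider a point of $H^\circ_X$. Take a tangent
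vector with $\delta z=\delta c=0$. Suppose $\delta A\ne0$, and let $j$ be as in
Lemma~\ref{poles}. If $j=1$, then $\delta q_1\,du^2$ has no poles at all. If
$j>1$, then $\delta q_j\,du^{d_j}$ has at most two poles, of total order at
most $2d_j-2$. Both cases are impossible, since $K_{\BP^1}^{d_j}$ has degree
$-2d_j$. Hence $\delta A=0$, and $\xi$ is constant. Together with
Proposition~\ref{isotropic}, this shows that the tangent space has dimension at
most $n+\dim\fg$. It remains to apply Lemma~\ref{dim}.
\end{proof}

Combining this with Theorems~\ref{minuscule} and~\ref{stable}, we obtain

\begin{cor}
Let $X$ consist of two arbitrary weights and $n-2$ standard ones. If $\fg$ is
$\fsl_N$ or $\fsp_{2r}$, then $H_X$ is irreducible, so that the Galois group of
the Gaudin model is transitive. For $\fso_{2r+1}$ and $G_2$ the same holds once
$n$ is large enough in terms of $\fg$ and the two weights. \qed
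\end{cor}

We expect that for large $n$ reducibility always has the same origin as in
Example~\ref{a3}.

\begin{conj}
Fix $\fg$ and a finite set $\Lambda$ of nonzero dominant weights. For large $n$
and $X\in\Lambda^n$, the space $H_X$ is irreducible unless all $\lambda_i$ are
cocharacters of one proper simple subgroup of $\check G$ containing the
principal $PGL_2$.
\end{conj}

\end{document}
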